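\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\W}{\ensuremath{\mathcal{W}}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cl}{\operatorname{cl}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}

\title{Embeddings into uniformly simple amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finitely generated, residually finite amenable group, and in particular every bounded automaton group, embeds in a $2$-generated amenable group $H$ such that $C^3=H$ for each non-trivial conjugacy class $C$. More precisely, the product of two non-trivial classes of $H$ contains all non-trivial elements, unless both classes consist of involutions. If the given group is periodic, then $H$ can be chosen periodic and there is no exception. The group $H$ is a generic limit of wreath products.
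\end{abstract}

\section{Introduction}

The first infinite, finitely generated, simple amenable groups were found by Juschenko and Monod \cite{JM} inside topological full groups. Their result raises the question of which groups occur as subgroups of such groups. Groups generated by bounded automata are amenable \cite{BKN}, and Matte Bon \cite[Theorem 1.1]{MB} proved that each of them embeds in a finitely generated simple amenable group. Kionke and Schesler \cite{KS:telescopes} extended this to all finitely generated, residually finite amenable groups. In another direction, an infinite finitely presented simple amenable group has recently been constructed in \cite{OpenAI}.

Our aim is to strengthen the conclusion of these embedding theorems by making simplicity quantitative. A group is \emph{$N$-uniformly simple} if, for each $g\neq 1$, every element is a product of at most $N$ conjugates of $g^{\pm1}$. Finitely generated infinite examples arise from small cancellation theory \cite{Muranov, Osin} and from proximal actions \cite{GG, HL}, and these methods do not give amenability. The simple groups of \cite{JM, MB} are not uniformly simple. Indeed, they preserve a probability measure on the Cantor set, and the measure of the support is a subadditive class function that takes arbitrarily small positive values.

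We show that the ambient amenable group can be chosen $3$-uniformly simple, and that two conjugates are almost always enough.

\begin{thm}\label{T: main}
Let $G$ be a finitely generated, residually finite amenable group. Then $G$ embeds in a $2$-generated amenable group $H$ with the following properties.
\begin{itemize}
\item[(i)] Let $C_1, C_2$ be non-trivial conjugacy classes of $H$. If they do not both consist of involutions, then $C_1C_2\supseteq H\setminus\{1\}$. In all cases $C_1C_2$ contains every non-trivial element of finite order.
\item[(ii)] $C^3=H$ for every non-trivial conjugacy class $C$.
\item[(iii)] Every finite group embeds in $H$, and every isomorphism between finite subgroups of $H$ is induced by a conjugation.
\end{itemize}
If $G$ is periodic, then $H$ can be chosen periodic.
\end{thm}

Automaton groups are finitely generated and residually finite, so we obtain:

\begin{cor}
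An automaton group embeds in a $2$-generated, $3$-uniformly simple amenable group if and only if it is amenable. In particular this holds for all bounded automaton groups. A periodic amenable automaton group, such as the Grigorchuk group, embeds in a $2$-generated, $2$-uniformly simple, periodic amenable group.
\end{cor}

The constant $2$ is optimal, since a group having non-trivial elements of different orders is never $1$-uniformly simple. Theorem \ref{T: main} falls short of a complete answer in two respects. We do not know whether the exception for two classes of involutions is necessary when $G$ has elements of infinite order. Moreover, our method cannot dispense with residual finiteness. Both points are discussed at the end of the paper.

The proof uses no action on the Cantor set. By another theorem of Kionke and Schesler \cite{KS:branch}, we may replace $G$ by a perfect group $B$. We then consider the wreath products $B\wr\Omega$, where $\Omega$ is a lattice extended by a large alternating group. The main step shows that $B\wr \Omega$ is approximated, as a marked group, by other groups of the same form in which prescribed equations acquire solutions. The equations needed for (i) are solved with the help of surfaces of large genus, and $H$ is obtained from Baire's theorem.

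Several ingredients have a history. Isolating one coordinate of a wreath product by commutators of sparsely supported functions goes back to \cite{NN, Hall:embedding}, and generating alternating groups by far-apart conjugates of a permutation of small support goes back to \cite{Neumann}. Sending a perfect group to a product of commuting images of itself, one of them inside an alternating group, is the principle of the telescopes of \cite{KS:telescopes}. Preserving F{\o}lner sets along a rapidly converging sequence of groups is a familiar device, and related limit constructions appear in \cite{OOS, EZ}. Solving equations by means of surfaces follows Culler \cite{Culler}. Finally, (iii) is the property that characterises Hall's universal group \cite{Hall:universal} among countable locally finite groups.

Here is the plan of the paper. Section \ref{S: wreath} introduces partially commutative covers of wreath products and contains some lemmas on conjugacy. In Section \ref{S: surjection} we map such a cover onto a new wreath product. In Section \ref{S: limits} we pass to the limit and prove Theorem \ref{T: main}.

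\section{Wreath products and their covers}\label{S: wreath}

\subsection{Preliminary notions}

Our conventions are $g^h=hgh^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. We shall need the following two results.

\begin{thm}[Kionke--Schesler {\cite[Theorem 1.1]{KS:branch}}]\label{T: KS}
Every finitely generated residually finite group $G$ embeds in a finitely generated perfect branch group, which is amenable if $G$ is amenable and periodic if $G$ is periodic.
\end{thm}

\begin{thm}[Haxell \cite{Haxell}]\label{T: Haxell}
Suppose that the vertices of a finite graph of maximal degree at most $d$, where $d\geq 1$, are partitioned into classes of size at least $2d$. Then one can choose a vertex in each class so that no two chosen vertices are adjacent.
\end{thm}

Branch groups are infinite and residually finite. Hence it is enough to prove Theorem \ref{T: main} for an \emph{infinite, finitely generated, perfect, residually finite amenable} group $B$. We fix such a group for the rest of the paper.

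For a group $\Omega$, let $B\wr\Omega=B^{(\Omega)}\rtimes\Omega$ be the restricted wreath product and $\pr\colon B\wr \Omega\to\Omega$ the projection. We write $b_u$ for the copy of $b\in B$ at the coordinate $u\in\Omega$, so that $(b_u)^\omega=b_{\omega u}$. For a finite set $U\subset\Omega$ we put
\[b_U=\prod_{u\in U}b_u .\]
This element commutes with every $\omega\in\Omega$ such that $\omega U=U$.

\begin{defin}
Let $E\subset \Omega$ be a finite symmetric set containing $1$. We denote by $K(\Omega,E)$ the quotient of the free product $\Omega * B$ by the relations
\[[b,(b')^e]=1\qquad (b,b'\in B,\ e\in E\setminus\{1\}).\]
A set $Y\subset\Omega$ is an \emph{$E$-clique} if $Y^{-1}Y\subset E$.
\end{defin}

In $K(\Omega,E)$ we also write $b_u=ubu^{-1}$. The following facts are immediate from the definition.
\begin{itemize}
\item[(K1)] The group $B\wr\Omega$ is the direct limit of the groups $K(\Omega,E)$ as $E$ increases.
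\item[(K2)] If $Y$ is an $E$-clique, the subgroups $B_y$ with $y\in Y$ generate their direct product $B^Y$ in $K(\Omega,E)$. If moreover a subgroup $\Sigma\le \Omega$ satisfies $\Sigma Y=Y$, then $K(\Omega,E)$ contains $B^Y\rtimes\Sigma$.
\item[(K3)] A homomorphism $\Omega\to\Omega'$ sending $E\setminus\{1\}$ into $E'\setminus\{1\}$ extends to a homomorphism $K(\Omega,E)\to K(\Omega',E')$ which is the identity on $B$.
\end{itemize}

For $n\geq 8$, let $L_n\subset\Z^n$ be the lattice of vectors whose coordinates sum to zero, and put
\[\Omega_n=L_n\rtimes\alt(n).\]
The groups $B\wr\Omega_n$ are finitely generated and amenable.

The next lemma is the classical trick of \cite{NN, Hall:embedding}.

\begin{lemma}\label{L: two generators}
The group $B\wr\Z$ is $2$-generated.
\end{lemma}

\begin{proof}
Let $s_1,\ldots,s_k$ generate $B$, let $t$ be the generator $1$ of $\Z$, and put $f=\prod_i (s_i)_{2^i}$. The function $f_i=t^{-2^i}ft^{2^i}$ takes the value $s_i$ at $0$. For $i\neq j$ the supports of $f_i$ and $f_j$ have no other point in common, so $[f_i,f_j]=[s_i,s_j]_0$. Conjugating by the $f_i$, we see that $\langle t,f\rangle$ contains $[B,B]_0=B_0$.
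\end{proof}

\subsection{Conjugacy in wreath products}

\begin{lemma}\label{L: finite subgroups}
Let $A\le B\wr\Omega$ be a finite subgroup on which $\pr$ is injective. Then there is $g\in B^{(\Omega)}$ such that $a=\pr(a)^g$ for all $a\in A$.
\end{lemma}

\begin{proof}
Write the elements of $A$ as $f_\sigma\sigma$ with $\sigma\in\pr(A)$, so that $f_{\sigma\tau}(v)=f_\sigma(v)f_\tau(\sigma^{-1}v)$. Choose a representative $u$ in each $\pr(A)$-orbit of $\Omega$, and set $g(\tau u)=f_\tau(\tau u)$. Then $g$ has finite support, and the preceding identity gives $f_\sigma(v)=g(v)g(\sigma^{-1}v)^{-1}$ for all $v$. This means that $f_\sigma\sigma=g\sigma g^{-1}$.
\end{proof}

We say that a finite group $\Sigma$ is \emph{of type $(N_1,N_2,N_3)$} if it is equipped with generators $x_1,x_2,x_3$ of orders exactly $N_1,N_2,N_3$ such that $x_1x_2x_3=1$. The following construction is well known. What matters for us is the bound on the order.

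\begin{lemma}\label{L: triples}
Let $q$ be an odd prime, and let $N_1,N_2,N_3\geq 2$ divide $(q-1)/2$. Then there is a group of type $(N_1,N_2,N_3)$ of order at most $q^3$.
\end{lemma}

\begin{proof}
Let $\lambda_i\in\mathbb{F}_q^\times$ have order $2N_i$, and put
\[X_1=\begin{pmatrix}\lambda_1&1\\0&\lambda_1^{-1}\end{pmatrix},\qquad X_2=\begin{pmatrix}\lambda_2&0\\s&\lambda_2^{-1}\end{pmatrix},\qquad X_3=(X_1X_2)^{-1}.\]
The trace of $X_3$ is $\lambda_1\lambda_2+(\lambda_1\lambda_2)^{-1}+s$, and we choose $s$ so that it equals $\lambda_3+\lambda_3^{-1}$. Each $X_i$ then has the distinct eigenvalues $\lambda_i^{\pm1}$, so its image $x_i\in \operatorname{PSL}_2(q)$ has order $N_i$.
\end{proof}

For $b\in B$, let $\cl(b)$ be the least number of commutators with product $b$. It is finite because $B$ is perfect.

\begin{lemma}\label{L: surface}
Let $\Sigma$ be a finite group of type $(N_1,N_2,N_3)$ with $\sum_i 1/N_i\le 41/42$, acting freely on a finite set $Z$. Let $f_1,f_2,f_3\in B^Z$ satisfy
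\[\sum_{i=1}^3\sum_{z\in Z}\cl(f_i(z))\le \frac{|\Sigma|}{84}.\]
Then the elements $f_ix_i\in B^Z\rtimes\Sigma$ have conjugates $h_i$ such that $h_1h_2h_3=1$.
\end{lemma}

\begin{proof}
We only conjugate by elements of $B^Z$. Thus we can treat each orbit separately and assume that $Z=\Sigma$. For $f\in B^\Sigma$, call the $z$-coordinate of $(fx_i)^{N_i}$ the \emph{cycle product} of $fx_i$ at $z$. It is the ordered product of the values of $f$ along the $\langle x_i\rangle$-orbit of $z$. Recall that $fx_i$ and $f'x_i$ are conjugate under $B^\Sigma$ as soon as their cycle products are conjugate in $B$ at one point of each orbit.

Let $\Pi=\langle c_1,c_2,c_3\mid c_1c_2c_3\rangle$ be the fundamental group of a pair of pants, and let $\Pi_0$ be the kernel of the map $\Pi\to\Sigma$, $c\mapsto \bar c$, given by $c_i\mapsto x_i$. Choose a preimage $\tau_z\in\Pi$ of each $z\in \Sigma$. The group $\Pi_0$ is the fundamental group of a compact connected orientable surface. Its boundary components are represented by the elements $\tau_z^{-1}c_i^{N_i}\tau_z$, where $i=1,2,3$ and $z$ runs over representatives of the $\langle x_i\rangle$-orbits. Its genus $\gamma$ satisfies
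\[2\gamma-2=|\Sigma|\Big(1-\sum_i \frac1{N_i}\Big),\]
so that $\gamma\geq|\Sigma|/84$. We therefore have a presentation
\[\Pi_0=\Big\langle a_1,a'_1,\ldots,a_\gamma,a'_\gamma,d_1,\ldots,d_k\ \Big|\ \prod_j[a_j,a'_j]\cdot d_1\cdots d_k\Big\rangle,\]
in which the $d_j$ are the boundary elements above, up to conjugation in $\Pi_0$ and inversion.

Send the $d_j$ corresponding to $(i,z)$ to the cycle product of $f_ix_i$ at $z$, inverted if necessary. By subadditivity of $\cl$, the image of $d_1\cdots d_k$ is a product of at most $\gamma$ commutators. Hence this assignment extends to a homomorphism $\rho\colon\Pi_0\to B$. Consider the induced homomorphism
\[\Pi\to B^\Sigma\rtimes\Sigma,\qquad c\mapsto f_c\,\bar c,\qquad f_c(z)=\rho(\tau_z^{-1}\,c\,\tau_{\bar c^{-1}z}),\]
and let $h_i$ be the image of $c_i$. Then $h_1h_2h_3=1$. The cycle product of $h_i$ at $z$ is $\rho(\tau_z^{-1}c_i^{N_i}\tau_z)$, so $h_i$ is conjugate to $f_ix_i$.
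\end{proof}

\section{A surjection onto a new wreath product}\label{S: surjection}

The next proposition is the core of the construction. We will have equations with coefficients in $\langle Q,B\rangle$, for a finite group $Q$, and will solve them in $K(P,E)$ for a much larger finite group $P$. The proposition maps $K(P,E)$ to a wreath product in such a way that the subgroup $\langle Q,B\rangle$ already surjects, so that the solutions become words in the old generators. It is important that no bound is required on the order of $P$.

\begin{prop}\label{P: surjection}
Let $Q\le P$ be finite groups, and let $E\subset P$ be a symmetric set containing $1$. Assume that there is $\omega\in Q\setminus E$ with $\omega^2\neq1$, and that
\begin{equation}\label{E: room}
|Q|>2\,(|E|+2)^2\,(\log_2|Q|+6).
\end{equation}
Let $B'\unlhd B$ be a normal subgroup of finite index. Then there exist $n\geq |Q|$, an embedding $P\le\Omega_n$, a homomorphism $\theta\colon B\to\Omega_n$ and a non-empty finite set $V\subset\Omega_n$ such that:
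\begin{enumerate}
\item $V$ is invariant under left multiplication by $\theta(B)^e$ for all $e\in E$, and $eV\cap V=\varnothing$ for all $e\in E\setminus\{1\}$;
\item the assignments $p\mapsto p$ and $b\mapsto\theta(b)b_V$ define a homomorphism $\Theta\colon K(P,E)\to B\wr\Omega_n$;
\item $\Theta(\langle Q,B\rangle)=B\wr\Omega_n$;
\item if $Y$ is an $E$-clique, $f\in B^Y$, $p\in P$ and $\pr\Theta(fp)=1$, then $p=1$ and $f$ takes its values in $B'$.
\end{enumerate}
\end{prop}

Throughout this section we write
\[D=E\cup\{\omega,\omega^{-1}\},\qquad F=D^2,\qquad \ell=\log_2|Q|.\]
Thus $F$ is symmetric and contains $D$, and \eqref{E: room} gives $|Q|>2|F|(\ell+6)$.

\subsection{Construction of a sparse orbit}

For an even integer $k\geq 2$, let $P$ act on $X=P\times\{1,\ldots,k\}$ by left multiplication. This action is free and by even permutations. We identify $Q$ with the subset $Q\times\{1\}$ of $X$.

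\begin{lemma}\label{L: sparse}
One can choose $k$, a set $S\subset X$ and a point $x_*\in S\setminus\{1,\omega\}$ so that:
\begin{itemize}
\item[(a)] $S\setminus\{x_*\}$ meets every $Q$-orbit, and contains $1$, $\omega$ and a generating set of $Q$;
\item[(b)] if $s,s'\in S$ and $s'\in (F\setminus\{1\})s$, then $\{s,s'\}=\{1,\omega\}$;
\item[(c)] $|D||S|<|X|$;
\item[(d)] $|S|=[B:B'']\geq 5$ for some normal subgroup $B''\unlhd B$ contained in $B'$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y_0=1$ and $y_1=\omega$. As long as $y_0,\ldots,y_{j-1}$ generate a proper subgroup of $Q$, choose $y_j\in Q$ outside this subgroup and outside $F\{y_0,\ldots,y_{j-1}\}$. The generated subgroup at least doubles at each step. Hence at most $|Q|/2+|F|(\ell+1)<|Q|$ elements are ever excluded, and the process ends with a generating set $\{y_0,\ldots,y_r\}$, where $r\le\ell$. Choose $x_*\in Q\setminus F\{y_0,\ldots,y_r\}$, and let $S_0=\{y_0,\ldots,y_r,x_*\}$. This set does not depend on $k$.

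Let $\nu=k[P:Q]$ be the number of $Q$-orbits in $X$. Each of the $\nu-1$ orbits other than $Q$ has at least $|Q|-|F|(\ell+2)\geq4|F|$ points outside $FS_0$. Among these points pick two disjoint classes of size $2|F|$. Join two points if one is the image of the other under an element of $F\setminus\{1\}$. By Theorem \ref{T: Haxell} we can select one point in each of the $2(\nu-1)$ classes, with no two selected points joined.

Let $S$ consist of $S_0$ together with one or both of the selected points of each of these orbits. Then (a) and (b) hold. Since $|S|\le \nu(\ell+2)$ and $|X|=\nu|Q|$, so does (c). The cardinality of $S$ can be any integer between $|S_0|+\nu-1$ and $|S_0|+2(\nu-1)$, and as $k$ runs over the even integers these intervals cover all large integers. Since $B$ is infinite and residually finite, it has normal subgroups of arbitrarily large finite index contained in $B'$. Thus we can achieve (d).
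\end{proof}

As $\omega^{\pm1}\notin E$ and $\omega\neq\omega^{-1}$, property (b) implies
\begin{equation}\label{E: overlaps}
eS\cap S=\varnothing\quad (e\in E\setminus\{1\}),\qquad \omega S\cap S=\{\omega\},\qquad e'x_*\notin eS\quad (e\neq e'\text{ in } D).
\end{equation}
Using (d), let $\beta\colon B\to\sym(X)$ be the regular action of $B/B''$ on $S$, extended trivially to $X\setminus S$. Its image lies in $\alt(X)$, because $B$ is perfect.

We will twice use the standard fact that if finite sets $S_i$ of size at least $3$ form a connected hypergraph, then the groups $\alt(S_i)$ generate $\alt(\bigcup S_i)$.

\begin{lemma}\label{L: alternating}
The groups $\beta(B)$ and $\beta(B)^\omega$ do not commute, and they generate $\alt(S\cup\omega S)$.
\end{lemma}

\begin{proof}
For $b\notin B''$, the permutations $\beta(b)$ and $\beta(b)^\omega$ have supports $S$ and $\omega S$, which meet in one point. Their commutator is therefore a $3$-cycle on $\omega$, a point of $S\setminus\omega S$ and a point of $\omega S\setminus S$. The supports of its conjugates under $\beta(B)$ all contain the last point, and they cover $S$. In the same way, the supports of its conjugates under $\beta(B)^\omega$ have a common point and cover $\omega S$. These $3$-cycles generate $\alt(S\cup\omega S)$.
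\end{proof}

\subsection{Proof of Proposition \ref{P: surjection}}

Let $n=|X|$, so that $n\geq|Q|\geq 8$. We identify $\Omega_n$ with the subgroup $L\rtimes\alt(X)$ of $\Z^X\rtimes\alt(X)$, where $L$ is the lattice of vectors with zero sum. Then $P\le\alt(X)\le\Omega_n$. Let $\delta_x\in\Z^X$ denote the basis vector at $x$, and put
\[\theta(b)=\delta_{x_*}\,\beta(b)\,\delta_{x_*}^{-1}=\big(\delta_{x_*}-\delta_{\beta(b)x_*}\big)\,\beta(b)\in\Omega_n .\]
Consider the subgroups
\[A=\langle\theta(B),\theta(B)^\omega\rangle\ \le\ C=\langle\theta(B)^e : e\in D\rangle .\]

\begin{lemma}\label{L: C}
The group $C$ is finite, and $C\cap L=C\cap P=\{1\}$. The group $A$ is simple, and $\langle A,Q\rangle=\Omega_n$.
\end{lemma}

\begin{proof}
Let $v=\sum_{e\in D}\delta_{ex_*}$. By the last part of \eqref{E: overlaps}, for $e\in D$ the vector $v-\delta_{ex_*}$ vanishes on $eS$, and hence
\[\theta(b)^e=v\,\beta(b)^e\,v^{-1}.\]
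So $C$ is the conjugate under $v$ of a group of permutations supported on $DS$. In particular $C$ is finite and meets $L$ trivially. Since $DS\neq X$ by (c), and $P$ acts freely, $C$ also meets $P$ trivially.

By Lemma \ref{L: alternating} we have $A=v\alt(S\cup\omega S)v^{-1}$, which is simple. The vector $v$ vanishes on $S'=S\setminus\{x_*\}$, so $A$ contains $\alt(S')$. By (a), the sets $qS'$ with $q\in Q$ cover $X$. They form a connected hypergraph, because $qy\in qS'\cap qyS'$ for all $y$ in a generating set of $Q$. Therefore $\langle A,Q\rangle$ contains $\alt(X)$. It then contains $\theta(b)\beta(b)^{-1}=\delta_{x_*}-\delta_{\beta(b)x_*}$, and for $b\notin B''$ the conjugates of this vector under $\alt(X)$ generate $L$.
\end{proof}

Choose $y\in L$ outside the finite set $CDC$, with coordinates of pairwise distinct absolute values. Define
\[V=C\cup Cy.\]

\begin{lemma}\label{L: V}
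We have $CV=V$, $eV\cap V=\varnothing$ for all $e\in D\setminus\{1\}$, and $V\cap yV=\{y\}$.
\end{lemma}

\begin{proof}
The first claim is clear. The second follows from $e\notin C$ and $y\notin Ce^{\pm 1}C$. For the third, note that $C\cap yC$ and $Cy\cap yCy$ are empty, as $y\notin C$. Let $c,c'\in C$. If $c'=ycy$, then $c'c^{-1}=y\,y^c\in C\cap L$, so $y^c=y^{-1}$. This is impossible, since no permutation of the coordinates sends $y$ to its opposite. If $cy=yc'$, then $c'c^{-1}=y^{-1}y^c\in C\cap L$, so $y^c=y$. Then $c$ induces the trivial permutation of $X$, that is, $c\in C\cap L=\{1\}$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{P: surjection}]
Assertion 1 is contained in Lemma \ref{L: V}.

Let $\Delta=\{b_V: b\in B\}$. It commutes with $C$, so $\Theta(b)=\theta(b)b_V$ defines a homomorphism on $B$. Let $e\in D\setminus\{1\}$. The groups $\Delta$ and $\Delta^e$ commute, since $V\cap eV=\varnothing$. Both commute with $\theta(B)$ and with $\theta(B)^e$, since $C$ contains $\theta(B)$, $\theta(B)^e$ and $\theta(B)^{e^{-1}}$. It follows that
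\begin{equation}\label{E: commutator}
[\Theta(b),\Theta(b')^e]=[\theta(b),\theta(b')^e]\qquad (b,b'\in B,\ e\in D\setminus\{1\}).
\end{equation}
The right-hand side equals $v[\beta(b),\beta(b')^e]v^{-1}$, which is trivial for $e\in E\setminus\{1\}$ by \eqref{E: overlaps}. This proves assertion 2.

Let $M=\Theta(\langle Q,B\rangle)$. By \eqref{E: commutator} with $e=\omega$ and Lemma \ref{L: alternating}, the group $M\cap A$ is non-trivial. The elements $\Theta(b)$ and $\Theta(b)^\omega$ of $M$ act on $A$ by conjugation as $\theta(b)$ and $\theta(b)^\omega$ do. Hence $M\cap A$ is normal in the simple group $A$, and $A\le M$. By Lemma \ref{L: C} we get $\Omega_n\le M$, and then $\Delta\le M$. Since $V\cap yV=\{y\}$, the group $M$ contains $[b_V,b'_{yV}]=[b,b']_y$ for all $b,b'\in B$. As $B$ is perfect, $M$ contains $B_y$. This proves assertion 3.

Finally let $Y$, $f$ and $p$ be as in assertion 4. Projecting to $\alt(X)$ gives
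\[\prod_{u\in Y}\beta(f(u))^u=p^{-1}.\]
The left-hand side is supported on $YS$, which is a proper subset of $X$ by (c), because $|Y|\le|E|$. As $P$ acts freely, $p=1$. The sets $uS$ with $u\in Y$ are pairwise disjoint by \eqref{E: overlaps}, so each $f(u)$ lies in $\ker\beta=B''\le B'$.
\end{proof}

\section{Generic limits of wreath products}\label{S: limits}

Let $\Gamma=B*\langle t\rangle$, where $t$ has infinite order. Fix a finite symmetric generating set $T$ of $B$. A \emph{marked quotient} is a group $\Gamma/N$, which we identify with the normal subgroup $N$. Marked quotients form a compact metrisable space. A basis of neighbourhoods of $N$ is given by the sets $\{N' : N'\cap R=N\cap R\}$ with $R\subset\Gamma$ finite.

\subsection{Standard quotients and their approximation}

\begin{defin}
Let $\Omega$ be $\Z$ or one of the groups $\Omega_n$, $n\geq 8$. A surjective homomorphism $\varphi\colon\Gamma\to B\wr\Omega$ is \emph{standard} if $\varphi(t)\in\Omega$ and
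\[\varphi(b)=\alpha(b)\,b_U\qquad(b\in B),\]
for some homomorphism $\alpha\colon B\to\Omega$ and some non-empty finite set $U\subset\Omega$ with $\alpha(B)U=U$.
\end{defin}

The obvious surjection $\Gamma\to B\wr\Z$ is standard.

\begin{lemma}\label{L: isometric}
The group $B$ embeds in every limit of standard quotients. The embedding is isometric for the generating sets $T$ and $T\cup\{t^{\pm1}\}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be standard. The image of each generator has all its $B$-coordinates in $T\cup\{1\}$. So the image of a word of length $j$ has $B$-coordinates of $T$-length at most $j$. Since $b$ is a coordinate of $\varphi(b)$, we have $\varphi(w)\neq\varphi(b)$ for every word $w$ shorter than the $T$-length of $b$. Each of these inequalities passes to the limit.
\end{proof}

For $m\geq1$ put $Q_m=\Omega_n/mL_n$ if $\Omega=\Omega_n$, and $Q_m=\Z/m\Z$ if $\Omega=\Z$. Any given finite subset of $\Omega$ injects in $Q_m$ for all large $m$, and we then identify it with its image. For $\Omega=\Omega_n$ we have $|Q_m|\geq m^7$.

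\begin{prop}\label{P: approximation}
Let $\varphi\colon\Gamma\to B\wr\Omega$ be standard and $R\subset\Gamma$ finite. For $w\in R$ write $\varphi(w)=f_w\sigma_w$, with $\sigma_w\in\Omega$ and $f_w\in B^Y$, where $Y\subset\Omega$ is finite. Suppose that for infinitely many $m$ we are given a finite group $P_m\geq Q_m$ and a possibly empty set $Z_m\subset P_m$, such that
\[|Z_m^{-1}Z_m|=O(|Q_m|^{3/7}).\]
Then for each sufficiently large such $m$ there exist a set $E\subset P_m$ for which $Y$ and $Z_m$ are cliques, an integer $n\geq|Q_m|$, a homomorphism $\Theta\colon K(P_m,E)\to B\wr\Omega_n$ and a standard surjection $\varphi'\colon\Gamma\to B\wr\Omega_n$ such that, for all $w\in R$:
\begin{itemize}
\item[(a)] $\varphi'(w)=\Theta(f_w\sigma_w)$, where $f_w\sigma_w$ is read in $K(P_m,E)$;
\item[(b)] if $\varphi(w)\neq1$, then $\pr\varphi'(w)\neq1$.
\end{itemize}
In particular $R\cap\ker\varphi'=R\cap\ker\varphi$.
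\end{prop}

\begin{proof}
Choose $E_0\subset\Omega$ so that $U$ and $Y$ are $E_0$-cliques. By (K2), the formulas for $\varphi(t)$ and $\varphi(b)$ define a lift $\tilde\varphi\colon\Gamma\to K(\Omega,E_0)$ of $\varphi$. By (K1), after enlarging $E_0$ we may assume that $\tilde\varphi(w)=f_w\sigma_w$ for all $w\in R$. As $\Omega$ and $B$ are finitely generated, we may likewise assume that $\tilde\varphi$ is onto. Choose a finite index normal subgroup $B'\unlhd B$ containing no non-trivial value of the functions $f_w$.

Let $m$ be large, so that $E_0\cup\{\sigma_w : w\in R\}$ injects in $Q_m$, and put $E=E_0\cup Z_m^{-1}Z_m$. Then $|E|=O(|Q_m|^{3/7})$, so \eqref{E: room} holds for $Q=Q_m$ when $m$ is large. The image in $Q_m$ of the lattice ($L_n$ or $\Z$) has bounded index and boundedly many elements of order at most $2$. For large $m$ it therefore contains some $\omega\notin E$ with $\omega^2\neq1$. Proposition \ref{P: surjection} now provides $\Theta$, $\theta$ and $V$. Using (K3), let $\varphi'$ be the composition
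\[\Gamma\xrightarrow{\ \tilde\varphi\ }K(\Omega,E_0)\longrightarrow K(P_m,E)\xrightarrow{\ \Theta\ }B\wr\Omega_n.\]
The image of $\Gamma$ in $K(P_m,E)$ is $\langle Q_m,B\rangle$, so $\varphi'$ is onto. Property (a) holds by construction, and (b) follows from assertion 4 of Proposition \ref{P: surjection}.

It remains to see that $\varphi'$ is standard. Clearly $\varphi'(t)\in\Omega_n$. Writing $\bar\alpha(b)$ for the image of $\alpha(b)$ in $Q_m$, we have
\[\varphi'(b)=\bar\alpha(b)\prod_{u\in U}\theta(b)^u\,b_{uV}.\]
Since $U$ is an $E$-clique, assertion 1 of Proposition \ref{P: surjection} shows that the sets $uV$ with $u\in U$ are pairwise disjoint, and that each is invariant under all the groups $\theta(B)^{u'}$ with $u'\in U$. Hence $\varphi'(b)=\alpha'(b)\,b_{UV}$, where $\alpha'$ is the restriction of $\pr\circ\varphi'$ to $B$. The group $\bar\alpha(B)$ permutes the sets $uV$, so $UV$ is $\alpha'(B)$-invariant.
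\end{proof}

We refer to the case $P_m=Q_m$, $Z_m=\varnothing$ as the \emph{basic approximation}.

\subsection{Proof of Theorem \ref{T: main}}

Let $\W$ be the set of standard quotients of the form $B\wr\Omega_n$ which are $2$-generated, and let $\overline{\W}$ be its closure. Being $2$-generated is an open condition on marked quotients. By Lemma \ref{L: two generators} and the basic approximation applied to $B\wr\Z$, the set $\W$ is non-empty. For the same reason, if we start from $\varphi\in\W$ and take $R$ large enough, the quotient $\varphi'$ given by Proposition \ref{P: approximation} lies in $\W$ and in any prescribed neighbourhood of $\varphi$. Below, $R$ is always tacitly chosen in this way.

We call a property \emph{generic} if it holds on a dense $G_\delta$ subset of $\overline\W$. By Baire's theorem, a countable conjunction of generic properties is generic. An open condition is generic as soon as each $\varphi\in\W$ is a limit of elements of $\W$ satisfying it.

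\begin{lemma}\label{L: generic amenable}
A generic group in $\overline\W$ is $2$-generated and amenable, and contains every finite group.
\end{lemma}

\begin{proof}
Being $2$-generated is an open condition which holds on $\W$. For each $j\geq 1$, the same is true of the existence of a finite set $\Phi$ with $|s\Phi\setminus \Phi|<|\Phi|/j$ for all $s\in T\cup\{t^{\pm1}\}$. Containing a given finite group is also an open condition. It holds in $B\wr\Omega_n$ for all large $n$, and the basic approximation makes $n$ arbitrarily large.
\end{proof}

\begin{lemma}\label{L: generic conjugate}
In a generic group in $\overline\W$, any two embeddings of a finite group are conjugate.
\end{lemma}

\begin{proof}
Fix a finite group $A$ and two families $(w_a)_{a\in A}$, $(w'_a)_{a\in A}$ in $\Gamma$. There are countably many such data. The condition ``if both families define embeddings of $A$, then these embeddings are conjugate'' is open, since its hypothesis is clopen and its conclusion is open.

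Let $\varphi\in\W$ satisfy the hypothesis. After a basic approximation, we may assume that $\pr$ is injective on both copies of $A$. By Lemma \ref{L: finite subgroups}, we may then replace each family by a conjugate and assume that both copies lie in $\Omega$. For large $m$ we obtain two embeddings $A\to Q_m$. Embed $Q_m$ in $P_m=\sym(Q_m)$ by left translations. The two actions of $A$ on $Q_m$ are free, so they are conjugate by some $p\in P_m$. Apply Proposition \ref{P: approximation} with $Z_m=\varnothing$ and with $R$ containing both families. In the quotient $\varphi'$, the two embeddings are conjugate by $\Theta(p)$.
\end{proof}

\begin{lemma}\label{L: generic triples}
A generic group in $\overline\W$ has the following property. If $g_1,g_2,g_3$ have orders at least $2$, $3$ and $7$ respectively (possibly infinite), then they have conjugates $h_1,h_2,h_3$ with $h_1h_2h_3=1$.
\end{lemma}

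\begin{proof}
Fix $w_1,w_2,w_3\in\Gamma$. As before, the implication for the images of these three elements is an open condition. Let $\varphi\colon\Gamma\to B\wr\Omega_n$ be an element of $\W$ satisfying its hypothesis, and write $\varphi(w_i)=f_i\sigma_i$ with $f_i\in B^Y$ and $Y$ finite. After a basic approximation in which $R$ contains the powers $w_i^j$ for $1\le j\le6$, we may assume that $\sigma_1,\sigma_2,\sigma_3$ themselves have orders at least $2$, $3$ and $7$. For large $m$ the same holds for the orders $N_1,N_2,N_3$ of their images in $Q_m$, so that $\sum_i1/N_i\le41/42$. The number
\[\kappa=\sum_{i=1}^3\sum_{y\in Y}\cl(f_i(y))\]
does not depend on $m$.

We claim that for infinitely many $m$ there is a finite group $\Sigma_m$ of type $(N_1,N_2,N_3)$ with
\[|\Sigma_m|\geq 84\kappa\qquad\text{and}\qquad |\Sigma_m|=O(m^3).\]
Suppose first that all the $\sigma_i$ have finite order. Then the $N_i$ are eventually constant. The corresponding triangle group is hyperbolic, hence infinite and residually finite, and we take for $\Sigma_m$ a fixed large finite quotient in which the generators keep their orders. Otherwise, some $N_i$ tends to infinity with $m$. Let $q$ run over the infinitely many primes congruent to $1$ modulo $2\cdot n!$, and let $m=(q-1)/(2\cdot n!)$. The exponent of $Q_m$ divides $n!\,m=(q-1)/2$, so Lemma \ref{L: triples} gives a group $\Sigma_m$ of order at most $q^3=O(m^3)$. Its order is at least $\max_i N_i$, which tends to infinity. This proves the claim.

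Let $x_1,x_2,x_3$ be the generators of $\Sigma_m$, and put $P_m=\sym(Q_m\times\Sigma_m)$. The groups $Q_m$ and $\Sigma_m$ embed in $P_m$ by left translations. Both act freely, so $\sigma_i$ and $x_i$ have the same cycle type, and $x_i=\sigma_i^{p_i}$ for some $p_i\in P_m$. Set
\[Y'=p_1Y\cup p_2Y\cup p_3Y,\qquad Z_m=\Sigma_mY'\subset P_m.\]
Then $Z_m^{-1}Z_m=Y'^{-1}\Sigma_mY'$ has at most $9|Y|^2|\Sigma_m|=O(|Q_m|^{3/7})$ elements. We can thus apply Proposition \ref{P: approximation}, with $R$ containing $w_1,w_2,w_3$.

By (K2), the group $K(P_m,E)$ contains $B^{Z_m}\rtimes\Sigma_m$, where $\Sigma_m$ acts freely on $Z_m$. In $K(P_m,E)$ we have $(f_i\sigma_i)^{p_i}=f'_ix_i$, where $f'_i\in B^{Z_m}$ is the translate of $f_i$ by $p_i$. Since $\kappa\le|\Sigma_m|/84$, Lemma \ref{L: surface} shows that these three elements have conjugates with trivial product. Applying $\Theta$, we find that the same is true of $\varphi'(w_1),\varphi'(w_2),\varphi'(w_3)$.
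\end{proof}

\begin{lemma}\label{L: generic periodic}
If $B$ is periodic, then a generic group in $\overline\W$ is periodic.
\end{lemma}

\begin{proof}
For $w\in\Gamma$, having an image of finite order is an open condition. Let $\varphi\colon\Gamma\to B\wr\Omega_n$ be in $\W$, and write $\varphi(w)=f\sigma$ with $f\in B^Y$. The image $\Sigma_m$ of $\langle\sigma\rangle$ in $Q_m$ has order at most $n!\,m$. Take $P_m=Q_m$ and $Z_m=\Sigma_mY$, so that $|Z_m^{-1}Z_m|=O(m)$. In the quotient given by Proposition \ref{P: approximation}, the element $\varphi'(w)$ lies in the periodic group $\Theta(B^{Z_m}\rtimes\Sigma_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
Embed $G$ in $B$ by Theorem \ref{T: KS}. Let $H\in\overline\W$ satisfy the conclusions of Lemmas \ref{L: generic amenable}, \ref{L: generic conjugate} and \ref{L: generic triples}, and that of Lemma \ref{L: generic periodic} if $G$ is periodic. Then $H$ is $2$-generated and amenable, satisfies (iii), and contains $B$ by Lemma \ref{L: isometric}.

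Let $C_1,C_2,C_3$ be non-trivial conjugacy classes of $H$, whose elements have orders $N_1,N_2,N_3$. We claim that $1\in C_1C_2C_3$, unless $(N_1,N_2,N_3)$ is a permutation of $(2,2,\infty)$. Conjugacy classes commute as subsets, so we may assume that $N_1\le N_2\le N_3$. If $N_3=\infty$, then $N_2\geq 3$ and Lemma \ref{L: generic triples} applies. If $N_3<\infty$, then Lemma \ref{L: triples}, with a prime $q\equiv1\pmod{2N_1N_2N_3}$, gives a finite group of type $(N_1,N_2,N_3)$. By (iii) this group embeds in $H$, and its generators $x_i$ then lie in the classes $C_i$. This proves the claim.

Given $h\neq1$, we take for $C_3$ the class of $h^{-1}$ and obtain (i). For (ii), let $C$ be a non-trivial class and $C'$ the class of elements of order $3$. By (i) we have $C^2\supseteq C'$, and hence $C^3\supseteq C'C\supseteq H\setminus\{1\}$. Finally $1\in C^3$, by the claim applied to $C_1=C_2=C_3=C$.
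\end{proof}

\begin{remark}
A product of two involutions is conjugate to its inverse. To remove the exception in Theorem \ref{T: main}(i), one would therefore have to make each element of infinite order of $G$ conjugate to its inverse in some amenable group containing $G$. We do not know whether this is always possible.
\end{remark}

\begin{remark}
The finite quotients $(B/B')\wr Q_m$ of the groups $K(\Omega_n,E)$ show that $B\wr\Omega_n$ is a limit of finite marked groups. Hence so is $H$, and all finitely presented subgroups of $H$ are residually finite. An extension of Theorem \ref{T: main} to arbitrary amenable groups would thus require a different construction.
\end{remark}

\end{document}
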